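# OPTIMAL UNIFORM ERROR BOUNDS FOR SADDLEPOINT APPROXIMATIONS TO MOMENT GENERATING FUNCTIONS OF TRUNCATED RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

Butler and Wood (2004) approximated the moment generating function (MGF) of a truncated random variable using only the MGF of the untruncated variable. They showed that, for fixed truncation points, the relative error remains bounded as the argument tends to infinity. We obtain bounds which hold for all arguments and all truncation points simultaneously. A representation with one saddlepoint extends their exponential convolution approximation to arbitrary intervals, and we give a necessary and sufficient condition for its relative error to be uniformly bounded. For every log-concave density the approximation is correct to within a factor $\sqrt6$. A refinement keeps this factor and is exact for the normal distribution. For $n$-fold convolutions its error is at most $C/n$, with $C$ an absolute constant, and similar bounds hold for all logarithmic derivatives. Both the factor $\sqrt6$ and the rate $1/n$ are optimal. The Lugannani and Rice approximation also has uniform error $C/n$, but we show that its derivatives can fail.

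**1. Introduction.**

1.1. *Saddlepoint methods.* Let $X$ have density $f_0$, MGF $M_0$ and cumulant generating function (CGF) $K_0=\log M_0$. The saddlepoint density of Daniels (1954) is

$$\hat f_0(y)=\{2\pi K_0''(t_y)\}^{-1/2}\exp\{K_0(t_y)-t_yy\},\qquad K_0'(t_y)=y.$$

Its counterpart for the cumulative distribution function (CDF) is the formula of Lugannani and Rice (1980), abbreviated here to LR.

Jensen (1988, 1991) proved that saddlepoint expansions for densities and tail probabilities of sums are uniform in $y$ for various summand densities, including log-concave ones. Limiting relative errors in the tails are studied by Barndorff-Nielsen and Klüppelberg (1992) and Butler and Wood (2019). Niu, Huang, Ray Choudhury and Katsevich (2024) give a finite-sample bound for the LR formula, which grows with the distance into the tail. Booth and Wood (1995) give an example in which that formula fails.

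1.2. *Truncation.* The MGF of $X$ conditioned to lie in $(a,b)$ is

$$\mathcal M(\theta)=\Xi(\theta)/\Xi(0),\qquad \Xi(\theta)=\int_a^b e^{\theta x}f_0(x)\,dx,$$

and we write $\mathcal K=\log\mathcal M$. Butler and Wood (2004), henceforth BW, were led to approximate $\mathcal M$ by problems concerning Dirichlet probabilities and ion channels. They proposed an LR approximation, two exponential convolution approximations, and a rule for switching between them at $\theta=0$.

Theorems 4.1 and 4.2 of BW are the closest earlier results known to us. They describe the approximations and their first two logarithmic derivatives as $|\theta|\to\infty$, with $f_0$, $a$ and $b$ fixed. They give no bound at any finite $\theta$, which is where the approximation is evaluated in a subsequent saddlepoint inversion. Our aim is to supply such bounds.

1.3. *Outline of the paper.* Section 2 gives a representation of $\Xi$ which is valid throughout its convergence interval. Section 3 derives the approximations. Section 4 contains the results on accuracy: the main bounds are in Theorem 4.3, and Theorem 4.4 shows that they are optimal. All proofs are in the Appendix. The constant $\sqrt6$ comes from an inequality of Fradelizi (1999) in convex geometry.

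## 2. A representation of truncated MGFs.

2.1. *Preliminaries.* Let $(-\alpha,\beta)$, with $0<\alpha,\beta\le\infty$, be the interior of the convergence interval of $M_0$. We assume throughout that $K_0$ is steep:

(A) $|K_0'(s)|\to\infty$ as $s$ approaches any finite endpoint of $(-\alpha,\beta)$.

Then $K_0'$ maps $(-\alpha,\beta)$ onto $J$, the interior of the convex hull of the support. Log-concave densities satisfy (A), since their MGFs diverge at finite endpoints.

Let $X_s$ have the tilted density $f_s(x)=e^{sx-K_0(s)}f_0(x)$. Write $\sigma^2=K_0''(s)$ for its variance and $\kappa_j=K_0^{(j)}(s)/\sigma^j$ for its standardized cumulants.

Truncation beyond the support has no effect. We therefore call $(a,b)$ *admissible* if it has positive probability, $a\in J\cup\{-\infty\}$, $b\in J\cup\{\infty\}$, and at least one endpoint is finite. The interior $\Theta$ of the convergence interval of $\Xi$ is $(-\alpha,\infty)$ if $a=-\infty$, is $(-\infty,\beta)$ if $b=\infty$, and is $\mathbf R$ otherwise.

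2.2. *Convolution representation.* Wherever the integral converges, put

$$\Lambda(\lambda)=\log\int_a^be^{\lambda x}\,dx,\qquad g_\lambda(x)=e^{\lambda x-\Lambda(\lambda)}\,1\{a<x<b\}.$$

Let $U_\lambda$ have density $g_\lambda$ and be independent of $X_s$. Write $\tau^2=\Lambda''(\lambda)$ for its variance and $\gamma_j$ for its standardized cumulants, and put

$$\omega=(\sigma^2+\tau^2)^{1/2},\qquad \nu=\sigma\tau/\omega .$$

THEOREM 2.1. *Let $(a,b)$ be admissible. For each $\theta\in\Theta$ there is a unique triple $(s,\lambda,\mu)$ with*

$$s+\lambda=\theta,\qquad K_0'(s)=\Lambda'(\lambda)=\mu. \tag{1}$$

*It is analytic in $\theta$, with $s'=\tau^2/\omega^2$, $\lambda'=\sigma^2/\omega^2$ and $\mu'=\nu^2$. Moreover,*

$$\Xi(\theta)=e^{K_0(s)+\Lambda(\lambda)}\int f_s(x)g_\lambda(x)\,dx. \tag{2}$$

The integral in (2) is the density at $0$ of $X_s-U_\lambda$, which has mean $0$ and variance $\omega^2$.

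## 3. Approximations.

Each approximation $\Xi^\circ$ to $\Xi$ gives approximations $\mathcal M^\circ(\theta)=\Xi^\circ(\theta)/\Xi^\circ(0)$ and $\mathcal K^\circ=\log\mathcal M^\circ$. As in BW, none of them requires numerical integration. We write $\phi$ and $\Phi$ for the standard normal density and CDF.

3.1. *Lugannani and Rice approximation.* For $y\in J$ and $\theta\in(-\alpha,\beta)$, put

$$w_\theta=\operatorname{sgn}(t_y-\theta)\,[2\{K_0(\theta)-K_0(t_y)-(\theta-t_y)y\}]^{1/2},\qquad u_\theta=(t_y-\theta)K_0''(t_y)^{1/2}.$$

The LR approximation to the CDF of $X_\theta$ is $\widehat F_\theta(y)=\Phi(w_\theta)+\phi(w_\theta)(w_\theta^{-1}-u_\theta^{-1})$, defined by continuity when $t_y=\theta$. Set $\widehat F_\theta(-\infty)=0$ and $\widehat F_\theta(\infty)=1$. For $\theta\in\Theta$ define

$$\widehat\Xi(\theta)=T_\theta(b)-T_\theta(a),\qquad 
T_\theta(y)=\begin{cases}M_0(\theta)\widehat F_\theta(y),&\theta\in(-\alpha,\beta),\\[2pt] e^{\theta y}\hat f_0(y)/(\theta-t_y),&\text{otherwise},\end{cases} \tag{3}$$

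with $T_\theta(\pm\infty)=0$ in the second case. On $(-\alpha,\beta)$ this gives approximation (23) of BW. The second case corresponds to $|w_\theta|=\infty$. BW also discuss continuing their approximation beyond $(-\alpha,\beta)$, but give no error bound there.

3.2. *The convolution approximation.* Replacing $X_s-U_\lambda$ in (2) by a normal variable gives

$$\widetilde\Xi(\theta)=(2\pi\omega^2)^{-1/2}e^{K_0(s)+\Lambda(\lambda)}. \tag{4}$$

For one-sided truncation this is exactly approximation (26) of BW; see also Helstrom (1978) for $\theta=0$. For two-sided truncation BW subtract two one-sided approximations, and need a different pair in each tail. Formula (4) is a single positive analytic function on all of $\Theta$.

3.3. *A refinement.* We may instead keep $g_\lambda$ and apply an Edgeworth approximation to $f_s$ alone, as is done for tail probabilities by Robinson (1982). With $H_j$ the Hermite polynomials, so that $H_3(z)=z^3-3z$, put

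$$N_j=\int\sigma^{-1}(\phi H_j)\Big(\frac{x-\mu}{\sigma}\Big)g_\lambda(x)\,dx,\qquad 
\check\Xi(\theta)=e^{K_0(s)+\Lambda(\lambda)}N_0\exp\Big(\frac{\kappa_3N_3}{6N_0}\Big). \tag{5}$$

These integrals are explicit. If $v=\lambda\sigma$ and $z_y=(y-\mu)/\sigma$, then $N_j=e^{\lambda\mu-\Lambda(\lambda)}I_j$, where

$$I_0=e^{v^2/2}\{\Phi(z_b-v)-\Phi(z_a-v)\},\qquad I_j=vI_{j-1}-\big[e^{vz}\phi(z)H_{j-1}(z)\big]_{z_a}^{z_b}.$$

3.4. *Combining the two.* Approximation (4) will turn out to have the optimal worst-case constant, and (5) the optimal rate. To obtain both, fix a smooth function $\chi_0:\mathbf R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define

$$\Xi^*=\check\Xi^{\,\chi}\,\widetilde\Xi^{\,1-\chi},\qquad \chi=\prod_{j=3}^m\chi_0(\kappa_j/\varepsilon). \tag{6}$$

Here $m$ and $\varepsilon$ are absolute constants, chosen in the proof of Theorem 4.3(ii). Both $\check\Xi$ and $\Xi^*$ are exact for normal distributions.

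## 4. Theoretical accuracy.

4.1. *Accuracy in the tails.* If $b<\infty$ and $f_0(b-)$ exists, then $\theta e^{-\theta b}\Xi(\theta)\to f_0(b-)$ as $\theta\to\infty$. The following theorem assumes only (A). Results for $\theta\to-\infty$ follow by reflection.

THEOREM 4.1. *Let $(a,b)$ be admissible with $b<\infty$, and let $\theta\to\infty$.*

(i) *If $\Xi^\circ$ is $\widetilde\Xi$, $\check\Xi$ or $\Xi^*$, then for every $r\ge0$,*

$$\frac{d^r}{d\theta^r}\log\frac{\Xi^\circ(\theta)}{\theta^{-1}e^{\theta b}\hat f_0(b)}=O(\theta^{-r-1}).$$

(ii) *$\widehat\Xi(\theta)=\theta^{-1}e^{\theta b}\hat f_0(b)\{1+O(\theta^{-1/2})\}$.*

(iii) *There is a positive, even, log-concave density with $\alpha=\beta=\infty$ such that, for $(a,b)=(-\infty,0)$, we have $\limsup\widehat{\mathcal K}'(\theta)=\infty$.*

REMARK 4.1. Theorem 4.1 of BW assumes that $\beta=\infty$ and $u_\theta/w_\theta^3\to0$. Part (ii) needs neither assumption, and its proof shows that the second follows from the first. The density in part (iii) therefore satisfies all the hypotheses of BW. Hence their assertions $\widehat{\mathcal K}'=b-\theta^{-1}+o(\theta^{-1})$ and $\widehat{\mathcal K}''\sim\theta^{-2}$ are false without a further condition; see (12) below.

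4.2. *When the relative error is uniformly bounded.* Put $R_0=f_0/\hat f_0$ and consider the following conditions:

(B1) $\log R_0$ is essentially bounded on $J$.

(B2) The skewness $\kappa_3(s)$ is bounded on $(-\alpha,\beta)$.

THEOREM 4.2. *The ratio $\widetilde{\mathcal M}(\theta)/\mathcal M(\theta)$ is bounded away from $0$ and $\infty$, uniformly over admissible $(a,b)$ and $\theta\in\Theta$, if and only if* (B1) *and* (B2) *hold.*

REMARK 4.2. Both conditions hold for all log-concave densities, by Lemma A.1. They also hold for all gamma densities, for which $R_0$ and $\kappa_3$ are constant. This covers the logistic and reflected gamma distributions, where the asymptotic formulae in Section 4.3 of BW break down. The inverse Gaussian distribution has $R_0\equiv1$ but violates (B2). Thus even an exact saddlepoint density does not guarantee a uniform bound.

4.3. *Optimal bounds.* We now state the main result.

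THEOREM 4.3. *The following bounds hold for all admissible $(a,b)$ and all $\theta\in\Theta$.*

(i) *Let $f_0$ be the $n$-fold convolution of a density $f$ satisfying* (A), (B1) *and* (B2). *There are constants $n_0,C_0,C_1,\dots$, depending only on the bounds in* (B1) *and* (B2) *for $f$, such that for $n\ge n_0$ and $\mathcal K^\circ=\check{\mathcal K}$ or $\mathcal K^*$,*

$$\Big|\frac{d^r}{d\theta^r}\{\mathcal K^\circ(\theta)-\mathcal K(\theta)\}\Big|\le\frac{C_r}{n}\,\mathcal K''(\theta)^{r/2},\qquad r=0,1,2,\dots. \tag{7}$$

*If $f$ is log-concave, we may take $n_0=1$ and $C_r$ depending on $r$ alone.*

(ii) *If $f_0$ is log-concave, then for $\mathcal M^\circ=\widetilde{\mathcal M}$ or $\mathcal M^*$,*

$$6^{-1/2}\le\mathcal M^\circ(\theta)/\mathcal M(\theta)\le6^{1/2}. \tag{8}$$

(iii) *If $f_0$ is log-concave, then $\widetilde{\mathcal K}$ satisfies (7) with $n=1$, and $\widetilde{\mathcal K}''\ge\nu^2/4>0$.*

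By part (iii), a saddlepoint equation built from $\widetilde{\mathcal K}$ has at most one root, and the resulting variance is positive.

To state the converse, call a positive approximation $\Xi^\circ$, defined for all log-concave densities, *of saddlepoint type* if it has two properties. First, it commutes with tilting: applied to $f_t$ it gives $\Xi^\circ(t+\theta)/M_0(t)$. Second, it has the tail behavior found by BW: $\Xi^\circ(\theta)\sim|\theta|^{-1}e^{\theta y}\hat f_0(y)$ as $\theta\to\infty$ with $y=b$ finite, and as $\theta\to-\infty$ with $y=a$ finite. By Theorems 4.1 and 4.5, all four approximations of Section 3 are of this type.

THEOREM 4.4. *Consider any approximation of saddlepoint type.*

(i) *Neither constant in (8) can be improved. For $\widetilde{\mathcal M}$ this is so even if only one-sided truncation is allowed.*

(ii) *There is $c>0$ such that, for all large $n$, the supremum of $|\mathcal K^\circ(\theta)-\mathcal K(\theta)|$ over $n$-fold convolutions of log-concave densities, admissible intervals and $\theta\in\Theta$ is at least $c/n$.*

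4.4. *Accuracy of the Lugannani and Rice approximation.* Theorem 4.1(iii) rules out (7) for $\widehat{\mathcal K}$ when $r=1$. The case $r=0$ does hold.

THEOREM 4.5. (i) *Suppose that $|\kappa_3(s)|\le2$ for all $s$, as is the case when $f_0$ is log-concave. Then each $\widehat F_\theta$ increases from $0$ to $1$ on $J$, and $\widehat\Xi>0$ on $\Theta$.*

(ii) *Theorem 4.3(i) holds for $\widehat{\mathcal K}$ with $r=0$. In particular, $|\widehat{\mathcal K}-\mathcal K|\le C/n$ for $n$-fold convolutions of log-concave densities, for all $n\ge1$, with $C$ absolute.*

REMARK 4.3. We have not evaluated the constants $C_r$, and $m$ and $\varepsilon$ in (6) come from a compactness argument. Approximations (3)–(5) involve no unspecified constants. We do not know whether $\check{\mathcal M}$ itself satisfies (8), nor the best constant for $\widehat{\mathcal M}$.

## APPENDIX

We begin with three lemmas.

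LEMMA A.1. *Let $p$ be a log-concave density with mean $0$, variance $1$ and cumulants $\kappa_j$. Then*

(a) $12^{-1/2}\le p(0)\le2^{-1/2}$;

(b) $p\le1$;

(c) $|\kappa_3|\le2$;

(d) $\kappa_4\le3+\frac34\kappa_3^2$.

PROOF. Part (a) is due to Fradelizi (1999). For (b) see Lemma 5.5(a) of Lovász and Vempala (2007), and for (c) see Lemma 2 of Bubeck and Eldan (2014).

For (d) we use a crossing argument of the kind in Eitan (2021) and Melbourne, Roysdon, Tang and Tkocz (2025). By (c), there are $c_1,c_2\ge0$ with $c_1^2+c_2^2=1$ and $2(c_1^3-c_2^3)=\kappa_3$. Let $q$ be the density of $c_1(E_1-1)-c_2(E_2-1)$, where $E_1,E_2$ are independent standard exponentials. The moments of $p$ and $q$ agree up to order three.

On each of two complementary half-lines, $q$ is log-affine or zero. So $\{p>q\}$ is, up to a null set, a union of at most two intervals. Placing roots at their finite endpoints gives a nonzero polynomial $P$ with $(p-q)P\le0$ almost everywhere, which is either a monic quartic or of degree at most three. In the latter case $\int(p-q)P=0$, so $p=q$. In both cases $\int x^4p\le\int x^4q$. With $\xi=c_1c_2\le\frac12$, this gives

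$$\kappa_4\le6-12\xi^2\le6-9\xi^2-6\xi^3=3+\tfrac34\kappa_3^2.\qquad\square$$

Tilting and convolution preserve log-concavity. In particular, a log-concave $f_0$ satisfies $(\pi/6)^{1/2}\le R_0\le\pi^{1/2}$ and $|\kappa_3(s)|\le2$.

A *standardized tilt* is a variable $Z=\{X_s-K_0'(s)\}/\sigma$. We write $p$ for its density, $L$ for its CGF and $I$ for the Legendre transform of $L$. When (B2) holds, $S\ge2$ denotes a bound for $|\kappa_3|$. When (B1) or (B2) is assumed, constants $c,C,\delta>0$ depend only on the assumed bounds and on orders of differentiation. In the log-concave case they are therefore independent of the density.

LEMMA A.2. *Assume* (B2). *For every standardized tilt,*

$$|L''(t)^{-1/2}-1|\le S|t|/2 \tag{9}$$

*on the domain of $L$. This domain contains $[-1/S,1/S]$, where $\frac49\le L''\le4$. Each cumulant of $Z$ is uniformly bounded, and $L$ is analytic and uniformly bounded on a fixed complex disc about $0$.*

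*If also* (B1) *holds, then $c\le p\le C$ almost everywhere on $[-\delta,\delta]$, and $\int p^{1+\eta}\le C$ for $\eta=1/(2S^2)$. If $p$ is log-concave, then $p(z)\le Ce^{-|z|/2}$.*

PROOF. The derivative of $(L'')^{-1/2}$ is minus half the skewness of a tilt, which gives (9). Hence $L'$ is bounded on the part of the domain in $[-1/S,1/S]$, and (A) shows that the whole of this interval lies in the domain. It follows that $Ee^{|Z|/S}\le C$, which gives the claims about cumulants and analyticity.

The ratio $R_0$ is invariant under tilting and affine maps. So (B1) says that, for almost every $z=L'(t)$,

$$c\le p(z)\,L''(t)^{1/2}e^{I(z)}\le C. \tag{10}$$

This gives the bounds on $[-\delta,\delta]$, with $\delta=4/(9S)$.

For $|t|\ge2/S$, (9) gives $L''(t)^{-1/2}\le S|t|$, and hence

$$I(z)=\int_0^tvL''(v)\,dv\ge S^{-2}\log(S|t|/2).$$

For $|t|\le 2/S$ it gives $L''(t)^{-1/2}\le2$. In both cases $L''(t)^{-1/2}\le2e^{S^2I(z)}$, so $p\le Ce^{S^2I}$ by (10). Chernoff's bound $\Pr\{I(Z)>x\}\le2e^{-x}$ now gives $\int p^{1+\eta}\le C\,Ee^{I(Z)/2}\le C$.

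For the last claim, apply Lemma A.1(b) to the densities $e^{\pm z/2-L(\pm1/2)}p(z)$, whose variances are at least $4/9$. $\square$

The next lemma is a weighted form of the uniform Edgeworth expansions used by Jensen (1988, 1991).

LEMMA A.3. *In the setting of Theorem 4.3(i), put*

$$z=\{x-K_0'(s)\}/\sigma,\qquad\psi_s(x)=\sigma^{-1}\phi(z)\{1+\kappa_3H_3(z)/6\}.$$

*For $n\ge n_0$ and all $s$ and $x$, we have $|f_s(x)-\psi_s(x)|\le C(n\sigma)^{-1}e^{-\delta|z|}$. In the log-concave case $n_0=1$.*

PROOF. Let $Z$, $p$ and $L$ refer to a standardized tilt of the summand density $f$, and let $\mathcal Fp$ be its characteristic function. By Lemma A.2 and the Hausdorff–Young inequality, $\int|\mathcal Fp|^q\le C$ for $q=1+1/\eta$. In the log-concave case we may take $q=2$.

We next show that $|\mathcal Fp(t)|\le1-c(t_0)$ for $|t|\ge t_0>0$. Write $|\mathcal Fp(t)|=E\cos(tZ-\vartheta)$. As $h\downarrow0$, the measure of $\{z\in[-2,2]:\cos(tz-\vartheta)>1-h\}$ tends to zero uniformly in $\vartheta$ and $|t|\ge t_0$. By Hölder's inequality, this set has probability at most $\frac14$ for a fixed small $h$. Since $\Pr(|Z|\le2)\ge\frac34$, we get $|\mathcal Fp(t)|\le1-h/2$.

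Let $n\ge q$ and $\zeta=\pm\delta+it$, with $\delta$ small. Fourier inversion gives, for the continuous version of $f_s$,

$$e^{\pm\delta z}\sigma|f_s(x)-\psi_s(x)|\le\int\big|e^{nL(\zeta/\sqrt n)}-e^{\zeta^2/2}(1+\kappa_3\zeta^3/6)\big|\,dt,$$

where $\kappa_3=L'''(0)/\sqrt n$. For $|t|\le\delta\sqrt n$, Taylor's theorem bounds the integrand by $Cn^{-1}(1+t^6)e^{-t^2/4}$.

For $|t|>\delta\sqrt n$, the first term has modulus at most $C|\mathcal Fp_1(\sigma_1t/\sqrt n)|^n$, where $p_1$ is another standardized tilt and $\sigma_1\in[\frac23,2]$. Its integral is at most $C\sqrt n(1-c)^{n-q}\le C/n$. The integral of the second term over this range is also at most $C/n$.

The log-concave case with $n=1$ follows from the last claim of Lemma A.2. $\square$

PROOF OF THEOREM 2.1. For $\mu\in J\cap(a,b)$, define $s$ and $\lambda$ by $K_0'(s)=\Lambda'(\lambda)=\mu$. Then $s+\lambda$ is analytic in $\mu$, with derivative $\sigma^{-2}+\tau^{-2}=\nu^{-2}>0$.

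Let $\mu$ increase to its upper limit. If $b$ is finite, then $s\to t_b$ and $\lambda\to\infty$. If $b=\infty$, then $s\to\beta$ and $\lambda=-1/(\mu-a)$. In that case $s+\lambda\to\beta$, because $\sup J=\infty$ whenever $\beta<\infty$. The lower limit is symmetric, so $\mu\mapsto s+\lambda$ is a bijection onto $\Theta$.

The derivatives follow from the chain rule, and (2) follows from the definitions of $f_s$ and $g_\lambda$. $\square$

PROOF OF THEOREM 4.1. (i) Put $d=b-a$, $\eta=1/\theta$ and $\xi=e^{-\theta d}$. If $a=-\infty$, omit all terms containing $\xi$ or $e^{-\lambda d}$. For $\lambda>0$,

$$\Lambda(\lambda)=\lambda b-\log\lambda+\log(1-e^{-\lambda d}),\qquad\lambda^{-1}=\frac{\eta}{1-\eta s},\qquad e^{-\lambda d}=\xi e^{sd}.$$

Thus $\Lambda'(\lambda)$, $\tau^2$ and $\Lambda(\lambda)-\theta b+\log\theta$ are analytic functions of $(s,\eta,\xi)$ near $(t_b,0,0)$. At $\eta=\xi=0$ they equal $b$, $0$ and $-sb$. By the implicit function theorem, the solution $s$ of (1) is analytic in $(\eta,\xi)$ and equals $t_b$ at the origin. Also

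$$N_j=\frac{G_j(b)-e^{-\lambda d}G_j(a)}{1-e^{-\lambda d}},\qquad G_j(y)=\frac1\sigma\int_0^\infty(\phi H_j)\Big(\frac{y-\mu-v/\lambda}{\sigma}\Big)e^{-v}\,dv.$$

So $N_j$ is smooth in $(\eta,\xi)$ near the origin, where $N_0=\phi(0)/\sigma$ and $N_3=0$.

For each of the three approximations, the logarithm in (i) is therefore a smooth function of $(\eta,\xi)$ which vanishes at the origin. The $r$th derivatives of $\eta$ and $\xi$ with respect to $\theta$ are $O(\theta^{-r-1})$, and the claim follows.

(ii) If $\beta<\infty$, this is immediate from (3). Otherwise put $Q(x)=x^{-1}-\{1-\Phi(x)\}/\phi(x)$. The expansion of Mills' ratio gives $Q(x)\sim x^{-3}$ and $Q'(x)=xQ(x)-x^{-2}\sim-3x^{-4}$ as $x\to\infty$. For $\theta>t_y$,

$$T_\theta(y)=e^{\theta y}\hat f_0(y)\big\{(\theta-t_y)^{-1}-K_0''(t_y)^{1/2}Q(|w_\theta|)\big\}. \tag{11}$$

By strict convexity of $K_0$, $w_\theta^2$ grows at least linearly in $\theta$. Hence $Q(|w_\theta|)=O(\theta^{-3/2})$. Apply (11) at $b$, and at $a$ if it is finite.

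(iii) Let $a=-\infty$ and $\beta=\infty$. Since $d|w_\theta|/d\theta=\{K_0'(\theta)-b\}/|w_\theta|$, differentiating (11) gives

$$\widehat{\mathcal K}'(\theta)=b-\frac{1+o(1)}\theta+\{3+o(1)\}K_0''(t_b)^{1/2}\,\frac{\theta\{K_0'(\theta)-b\}}{|w_\theta|^5}. \tag{12}$$

Define $x_1=0$, $\ell_j=\exp\{j(x_j+1)\}$ and $x_{j+1}=x_j+\ell_j$. Let $f_0(x)\propto e^{-V(|x|)}$, where $V$ is continuous, $V(0)=0$ and $V$ has slope $j$ on $[x_j,x_{j+1}]$. For $b=0$ we have $t_b=0$ and $w_\theta^2=2K_0(\theta)$.

The function $jx-V(|x|)$ is constant, and at most $jx_j$, on $[x_j,x_{j+1}]$. It decreases at rate at least $1$ away from this interval. Hence $K_0(j)\le3\log\ell_j$ and $K_0'(j)\ge\ell_j/4$ for large $j$. By (12), $\widehat{\mathcal K}'(j)\to\infty$. $\square$

PROOF OF THEOREM 4.2. By (2) and (4),

$$R(\theta):=\frac{\Xi(\theta)}{\widetilde\Xi(\theta)}=\sqrt{2\pi}\,\omega\int f_sg_\lambda,\qquad\frac{\widetilde{\mathcal M}(\theta)}{\mathcal M(\theta)}=\frac{R(0)}{R(\theta)}. \tag{13}$$

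*Sufficiency.* Rescale so that $\mu=0$ and $\sigma=1$. Then $f_s$ becomes $p$, and $U_\lambda$ becomes a log-concave variable $U$ with mean $0$, variance $\tau^2$ and density $g$.

Lemma A.1(a), applied to the sum of $U$ and an independent uniform variable on $[-\delta,\delta]$, gives $\Pr(|U|\le\delta)\ge2\delta(12\tau^2+4\delta^2)^{-1/2}$. So $\int pg\ge c/\omega$, by Lemma A.2.

For the upper bound, Lemma A.1 gives $g\le1/\tau\le\sqrt{12}\,g(0)$. By log-concavity, $g\ge g(x)/\sqrt{12}$ between $0$ and $x$, so $|x|g(x)\le\sqrt{12}$. Splitting the integral at $\pm\delta$ gives $\int pg\le C+\sqrt{12}/\delta$. Since also $\int pg\le1/\tau$, we obtain $\int pg\le C/\omega$.

*Necessity of* (B1). By hypothesis there is $A_1$ such that $R(\theta)\le A_1R(\theta')$ for all admissible intervals and all $\theta,\theta'\in\Theta$. If $b$ is a Lebesgue point of $f_0$, then $\theta e^{-\theta b}\Xi(\theta)\to f_0(b)$. By Theorem 4.1(i), $R(\theta)\to R_0(b)$ as $\theta\to\infty$. The same holds at $a$ as $\theta\to-\infty$.

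Fix a Lebesgue point $y_0\in J$ with $f_0(y_0)>0$. The interval between $y_0$ and any other Lebesgue point $y\in J$ is admissible. Hence $A_1^{-1}\le R_0(y)/R_0(y_0)\le A_1$, which proves (B1). It also follows that $R\le A_2:=A_1^2R_0(y_0)$ for every interval $(-\infty,y)$ with $y\in J$ a Lebesgue point.

*Necessity of* (B2). Fix $s$, and put $\mu=K_0'(s)$, $d=E|X_s-\mu|$ and $y^*=\min(\mu+2d,\sup J)$. Since $E(X_s-\mu)_+=d/2$, we have $d/2\le y^*-\mu\le2d$.

For $y\in(\mu,y^*)$, the interval $(-\infty,y)$ has saddlepoint $s$ at $\theta=s+1/(y-\mu)$. In that case $g_\lambda(x)=(y-\mu)^{-1}e^{-(y-x)/(y-\mu)}$ for $x<y$. Let $y\uparrow y^*$ through Lebesgue points. By (13), Fatou's lemma and Markov's inequality,

$$A_2\ge\frac{\sigma e^{-8}}{2d}\Pr(|X_s-\mu|<2d)\ge\frac{\sigma e^{-8}}{4d}.$$

So the standard deviation of every tilt is at most a fixed multiple of its mean absolute deviation.

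Now let $Z$ be a standardized tilt, let $E_t$ denote expectation after tilting $Z$ by $t$, and put $v(t)=E_tZ^2$. We have just shown that $v(t)\le A_3(E_t|Z|)^2$ for a fixed $A_3\ge1$. Splitting at $|Z|=1/|t|$ and using $L\ge0$ gives $E_t|Z|\le e+|t|v(t)$. Therefore

$$v(t)\le A_3\{e+|t|v(t)\}^2.$$

Because $(e+1)^2<16$, the function $v$ cannot take the value $16A_3$ when $|t|\le t_1:=1/(16A_3)$. Since $v(0)=1$, continuity gives $L''\le v<16A_3$ on the part of the domain of $L$ in $[-t_1,t_1]$. By (A), the domain contains this whole interval. Hence $Ee^{t_1|Z|}$, and so $E|Z|^3$, is bounded independently of $s$. $\square$

PROOF OF THEOREM 4.3. (i) Treat $s$ and $\lambda$ as independent variables, with $\mu=K_0'(s)$ in (5). Introduce the commuting operators $D_1=\sigma^{-1}\partial/\partial s$ and $D_2=\tau^{-1}\partial/\partial\lambda$. Say that $h(s,\lambda)$ has *order $\rho$* if $|D_1^iD_2^jh|\le C_{ij}\rho$ on the curve (1), for all $i,j\ge0$. Orders multiply under products. We have

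$$D_1\log\sigma=\kappa_3/2,\qquad D_1\kappa_j=\kappa_{j+1}-j\kappa_3\kappa_j/2,$$

and likewise for $D_2$, $\tau$ and $\gamma_j$. By Lemma A.2, $\kappa_j$ has order $n^{1-j/2}$ and $\gamma_j$ has order $1$. It follows that $\sigma/\omega$ and $\tau/\omega$ have order $1$, that $\omega$ has order $\omega$, and that $\nu$ has order $\nu$. Along the curve, Theorem 2.1 gives

$$d/d\theta=\nu\{(\tau/\omega)D_1+(\sigma/\omega)D_2\}.$$

Consequently,

$$|d^rh/d\theta^r|\le C_r\rho\,\nu^r\quad\text{whenever $h$ has order }\rho. \tag{14}$$

Put $e_s=f_s-\psi_s$. We have $D_1f_s=zf_s$ and $D_1z=-1-\kappa_3z/2$, and direct calculation gives

$$D_1\psi_s-z\psi_s=\frac{\phi(z)}\sigma\Big\{\frac{\kappa_3^2H_2H_3}{12}+\frac{(2\kappa_4-3\kappa_3^2)H_3}{12}-\frac{\kappa_3^2zH_2}4\Big\}.$$

By induction, $D_1^ie_s=P_i(z)e_s+(n\sigma)^{-1}\phi(z)Q_i(z)$, where $P_i$ and $Q_i$ are polynomials with coefficients of order $1$. Lemma A.3 then gives

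$$\|D_1^ie_s\|_1\le C/n,\qquad\|D_1^ie_s\|_\infty\le C/(n\sigma).$$

Similarly, $D_2^jg_\lambda$ is $g_\lambda$ times a polynomial in $\{x-\Lambda'(\lambda)\}/\tau$ with bounded coefficients. Since $g_\lambda$ is log-concave, Lemma A.2 gives

$$\|D_2^jg_\lambda\|_1\le C,\qquad\|D_2^jg_\lambda\|_\infty\le C/\tau.$$

Pair each $L^1$ bound with the other supremum bound, and use $\min(\sigma^{-1},\tau^{-1})\le\sqrt2/\omega$. This shows that $\int e_sg_\lambda$ has order $1/(n\omega)$. The same argument shows that $N_0$ and $N_3$ have order $1/\omega$.

On the curve, $N_0$ is the value at its mean of a log-concave density with variance $\omega^2$. So $12^{-1/2}\le\omega N_0\le2^{-1/2}$. Therefore

$$W_1=\frac{\kappa_3N_3}{6N_0}\ \text{ has order }n^{-1/2},\qquad W_2=\frac1{N_0}\int e_sg_\lambda\ \text{ has order }n^{-1}.$$

With $W=W_1+W_2$ we have $\int f_sg_\lambda=N_0(1+W)$, and so

$$\log(\Xi/\check\Xi)=W_2+\{\log(1+W)-W\}. \tag{15}$$

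After increasing $n_0$, we have $1+W\ge\frac12$. In the log-concave case, Lemma A.1(a) gives $1+W\ge6^{-1/2}$ for every $n$. The term in braces is $W^2$ times a function of $W$ which is smooth on $(-1,\infty)$. Hence (15) has order $1/n$.

Next, $\log(\Xi/\widetilde\Xi)=\log\{\sqrt{2\pi}\,\omega N_0(1+W)\}$ has order $1$, and so does $\chi$. Moreover $\chi\equiv1$ once $n$ exceeds a constant. Thus $\log(\Xi/\Xi^*)$ also has order $1/n$.

Finally, $\mathcal K''(\theta)$ is the variance of the density $f_sg_\lambda/\int f_sg_\lambda$, which is at most $C\omega/(\sigma\tau)=C/\nu$ everywhere. A density bounded by $h$ has variance at least $1/(12h^2)$. So $\nu^2\le C\mathcal K''(\theta)$, and (7) follows from (14).

(ii) The variable $X_s-U_\lambda$ is log-concave. By (13) and Lemma A.1(a),

$$(\pi/6)^{1/2}\le\Xi/\widetilde\Xi\le\pi^{1/2}, \tag{16}$$

which gives (8) for $\widetilde{\mathcal M}$. For $\mathcal M^*$, it suffices to choose $m$ and $\varepsilon$ so that $\Xi/\check\Xi$ obeys the same bounds whenever $\chi>0$.

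Log-concave densities which converge weakly to a continuous density converge to it in $L^1$ and uniformly [Cule and Samworth (2010), Proposition 2]. Combined with the method of moments, this shows that for each $h>0$ there are $m$ and $\varepsilon\le h$ with the following property. Every standardized log-concave $p$ with $|\kappa_j|\le2\varepsilon$ for $3\le j\le m$ satisfies $\|p-\phi\|_1+\|p-\phi\|_\infty\le h$.

When $\chi>0$ we then have

$$|W|\le h\min(\sigma^{-1},\tau^{-1})/N_0\le\sqrt{24}\,h,\qquad|W_1|\le Ch.$$

Since $\Xi/\check\Xi=(1+W)e^{-W_1}$, and $1$ is interior to the interval in (16), a small absolute $h$ suffices.

(iii) The first claim follows from (14), because $\log(\Xi/\widetilde\Xi)$ has order $1$. For the second, note that $K_0(s)+\Lambda(\lambda)$ has first derivative $\mu$ and second derivative $\nu^2$ in $\theta$. Put $P=\sigma^2/\omega^2$, $Q=\tau^2/\omega^2$, $x=(PQ)^{1/2}$ and $\Delta=P-Q$, so that $4x^2=1-\Delta^2$. By Theorem 2.1,

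$$(\omega^2)'=K_0'''Q+\Lambda'''P,\qquad(\omega^2)''=K_0^{(4)}Q^2+\Lambda^{(4)}P^2+(K_0'''-\Lambda''')\frac{\Lambda'''P^2-K_0'''Q^2}{\omega^2}.$$

Substitution in $\widetilde{\mathcal K}''=\nu^2-\frac12(\log\omega^2)''$ gives

$$\widetilde{\mathcal K}''/\nu^2=1-\tfrac12x^2(\kappa_4+\gamma_4)+x^2(P\kappa_3^2+Q\gamma_3^2)-\tfrac12\kappa_3\gamma_3x\Delta^2.$$

By symmetry we may assume that $\Delta\ge0$. Applying Lemma A.1(c) and (d),

$$\begin{aligned}\widetilde{\mathcal K}''/\nu^2&\ge\tfrac14+\tfrac34\Delta^2+x^2\big\{(\tfrac18+\tfrac\Delta2)\kappa_3^2+(\tfrac18-\tfrac\Delta2)\gamma_3^2\big\}-|\kappa_3|x\Delta^2\\&\ge\tfrac14+\tfrac34\Delta^2-\tfrac12\Delta^3-(1-\Delta^2)(\tfrac\Delta2-\tfrac18)_+ .\end{aligned}$$

The second step uses $|\kappa_3|x\Delta^2\le\frac12(x^2\kappa_3^2\Delta+\Delta^3)$. The last expression is at least $\frac14$ for $\Delta\le\frac14$. For $\Delta\ge\frac14$ it equals $\frac38-\frac12\Delta+\frac58\Delta^2\ge\frac{11}{40}$. $\square$

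PROOF OF THEOREM 4.4. Put $R^\circ=\Xi/\Xi^\circ$. If $f_0$ is replaced by $f_t$, the ratio $\mathcal M^\circ(\theta)/\mathcal M(\theta)$ becomes $R^\circ(t)/R^\circ(t+\theta)$. In each example below, $\Theta=(-\alpha,\beta)$. So every quotient of two values of $R^\circ$ occurs as such a ratio. If $a$ and $b$ are finite, then $R^\circ$ has the limits $R_0(a)$ at $-\infty$ and $R_0(b)$ at $\infty$.

(i) Let $f_0\propto e^{-V}$ on $[-1,2]$, where $V$ is continuous with slopes $0$, $N$ and $3N$ on $[-1,0]$, $[0,1]$ and $[1,2]$. Take $a=K_0'(0)$ and $b=K_0'(2N)$.

As $N\to\infty$, $X_0$ tends to the uniform distribution on $[-1,0]$, and $N(X_{2N}-1)$ tends to the Laplace distribution. In both cases the moments converge, and the densities converge uniformly near the limiting mean. Hence $R_0(a)\to(\pi/6)^{1/2}$ and $R_0(b)\to\pi^{1/2}$. The quotient of these limits is $\sqrt6$.

For the one-sided claim, take $f_0\propto1$ on $[-1,0]$, continued by $e^{-Nx}$ on $(0,\infty)$, with $a=K_0'(0)$ and $b=\infty$. As $\theta\to-\infty$, $R(\theta)\to R_0(a)$, which again tends to $(\pi/6)^{1/2}$ as $N\to\infty$.

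Now fix $N$ and let $\theta\uparrow N$, so that $h=N-s\downarrow0$. Both $hX_s$ and $hU_\lambda$ have bounded densities, and converge to a standard exponential variable in total variation and in moments. Thus $\int f_sg_\lambda\sim h/2$ and $\omega\sim\sqrt2/h$. By (13), $R(\theta)\to\pi^{1/2}$.

(ii) Let $f$ be uniform on $[0,1]$. For fixed $t$, the expansion of Daniels (1954) gives

$$R_0\{K_0'(t)\}=1+k(t)/n+o(1/n),$$

where $k(t)$ is the value of $\kappa_4/8-5\kappa_3^2/24$ for the $t$-tilt of $f$. Here $k(0)=-3/20$, while $k(t)\to-1/12$ as $t\to\infty$. Take $a=K_0'(0)$ and $b=K_0'(t)$ for a fixed $t>0$ with $k(t)\ne k(0)$. $\square$

PROOF OF THEOREM 4.5. We differentiate the LR formula in $y$, as Routledge and Tsao (1997) did in an asymptotic setting. Fix $y\in J$, and let $\sigma$, $\kappa_3=2k$ and $L$ refer to the tilt at $t_y$. Put

$$z=\sigma(\theta-t_y),\qquad A=2L(z)/z^2,$$

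with $A=\infty$ if $\theta\notin(-\alpha,\beta)$. Inside the strip, $u_\theta=-z$ and $w_\theta^2=z^2A$. Also $\partial w_\theta/\partial y=u_\theta/(\sigma w_\theta)$ and $\partial u_\theta/\partial y=(1+ku_\theta)/\sigma$. Both cases of (3) then give, for $z\neq0$,

$$\frac{\partial T_\theta(y)}{\partial y}=e^{\theta y}\hat f_0(y)B,\qquad B=1+\frac{1-kz-A^{-3/2}}{z^2}. \tag{17}$$

We check the boundary values under (B2). Let $y\downarrow\inf J$ with $\theta\in(-\alpha,\beta)$. Then $w_\theta\to-\infty$, since the distribution has no atom at $\inf J$. By (9), $|u_\theta|$ stays away from $0$. So $T_\theta(y)\to0$. For $\theta\ge\beta$ and $t_y<0$, we have $0<T_\theta(y)\le e^{\theta y}\phi(w_0)/|u_0|$, which also tends to $0$. The upper end is symmetric. Therefore

$$\widehat\Xi(\theta)=\int_{(a,b)\cap J}e^{\theta y}\hat f_0(y)B\,dy,\qquad\theta\in\Theta. \tag{18}$$

In bounding $B$ we may assume, by reflection, that $z>0$. Suppose that $A<\infty$ and put $D(t)=t/L'(t)$. Then $A=\int_0^12v\,D(vz)^{-1}dv$, and Jensen's inequality gives

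$$A^{-1}\le\int_0^12v\,D(vz)\,dv. \tag{19}$$

By (9), $L'(t)\ge t/(1+St/2)$ for $t>0$. Hence

$$A^{-1}\le1+Sz/3. \tag{20}$$

(i) By (17), (18) and the boundary values, it suffices to show that $B\ge5/18$ when $S=2$. Here $|k|\le1$. If $A=\infty$, then $B\ge1-z^{-1}+z^{-2}\ge\frac34$. Otherwise we use the inequality

$$(1+x)^{3/2}\le1+\tfrac32x+\tfrac12x^2,\qquad x\ge-1. \tag{21}$$

*Case $z\ge2(1+k)$.* By (20) and (21), $1-B\le(1+k)/z+\frac29\le\frac{13}{18}$.

*Case $z<2(1+k)$.* Regard $L''$ as a function of $L'$. At $0$ it has value $1$ and slope $2k$. Its second derivative is $\kappa_4-\kappa_3^2$ for the corresponding tilt, which is at least $-2$ by Pearson's inequality. Hence $L''\ge1+2kL'-(L')^2$.

The function $G(t)=1/L'(t)+k-1/t$ is $O(t)$ as $t\downarrow0$. The last inequality gives

$$G'\le1+k^2-G^2-2G/t.$$

So $(t^2G)'\le(1+k^2)t^2$, and therefore $D(t)=1-kt+tG(t)\le1-kt+(1+k^2)t^2/3$. By (19),

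$$A^{-1}\le1+hz,\qquad h=(1+k^2)z/6-2k/3.$$

In the present case, $-\frac23\le h\le(1-k+k^2+k^3)/3\le\frac23$. By (21), $1-B\le(1+k^2)/4+h^2/2\le\frac{13}{18}$.

(ii) For the summand density $f$ we have $|B-1|\le C$. For small $z$ this follows from $A=1+2kz/3+O(z^2)$, which holds uniformly by Lemma A.2. For the remaining $z$ it follows from (20).

Passing to the $n$-fold convolution, with $\theta$ and $t_y$ fixed, multiplies $z$ by $\sqrt n$, divides $k$ by $\sqrt n$ and leaves $A$ unchanged. So $|B-1|\le C/n$ for $f_0$. Lemma A.3, evaluated at the mean, gives $|R_0-1|\le C/n$.

Hence $|\log(B/R_0)|\le C/n$ for $n\ge n_0$. In the log-concave case this holds for all $n\ge1$, because $B\ge5/18$ and $R_0\ge(\pi/6)^{1/2}$. The integrand in (18) is $e^{\theta y}f_0(y)B/R_0(y)$. Thus $|\log(\widehat\Xi/\Xi)|\le C/n$ on $\Theta$, and the result follows. $\square$
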